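\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumitem,xcolor,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newmdenv[backgroundcolor=gray!20,hidealllines=true]{shade}

\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\otilde}{\widetilde{O}}

\title{An $\otilde(d^{2/3})$ Unateness Tester for Boolean Functions\\ on $d$-Dimensional Hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

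\begin{abstract}
A function $f:[n]^d\to\{0,1\}$ is unate if it is non-decreasing or non-increasing in each coordinate. On the hypercube ($n=2$), testing unateness takes $\widetilde\Theta(d^{2/3})$ queries [Chen-Waingarten-Xie, STOC 2017; Chen-Waingarten, STOC 2019]. For general $n$, the best known tester makes $O(\eps^{-1}d\log n)$ queries [Baleshzar et al., Theory of Computing 2020], which is linear in the dimension.

We give a one-sided unateness tester that makes $\otilde(\eps^{-2}d^{2/3})$ queries, with no dependence on $n$. For every $n\ge2$ and small constant $\eps$, this is optimal up to logarithmic factors. The same upper bound holds on $\RR^d$ under any product measure. The proof is a black-box reduction to a hypercube of dimension $d+O(\log(d/\eps))$. It rests on showing that the multiscale random sub-hypercubes of [Black-Chakrabarty-Seshadhri, FOCS 2023] preserve the distance to monotonicity, in every orientation, up to a polylogarithmic factor. The reduction also gives an $\otilde(\eps^{-2}r\sqrt d)$-query monotonicity tester for $r$-valued functions on hypergrids, and an $\otilde(\sqrt d)$-approximation of their distance to monotonicity.
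\end{abstract}

\section{Introduction}

Unateness and monotonicity entered property testing together, in the work of Goldreich, Goldwasser, Lehman, Ron, and Samorodnitsky~\cite{GGLRS00}. For Boolean functions on the hypercube, both are now well understood. For Boolean functions on the hypergrid $[n]^d$, only monotonicity is. This paper determines the complexity of unateness testing on hypergrids. (The history is reviewed in \S\ref{sec:related}.)

An \emph{orientation} is a vector $\sigma\in\{+,-\}^d$. A function on $[n]^d$ is \emph{$\sigma$-monotone} if it is non-decreasing in the coordinates with $\sigma_i=+$ and non-increasing in the others. It is \emph{monotone} if this holds for the all-plus orientation, and \emph{unate} if it holds for some orientation. Let $\Delta(f,g)$ be the fraction of points with $f\neq g$. We write $\dist_\sigma(f)$ for the least value of $\Delta(f,g)$ over $\sigma$-monotone $g$, and drop the subscript for the all-plus orientation. Thus $f$ is \emph{$\eps$-far from unate} when $\dist_\sigma(f)\ge\eps$ for all $\sigma$. A \emph{tester} queries $f$, and must accept unate functions and reject $\eps$-far ones with probability at least $2/3$. It is \emph{one-sided} if it never rejects a unate function, and \emph{non-adaptive} if its queries do not depend on earlier answers.

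For $n=2$, Chen and Waingarten~\cite{CW19} give an adaptive $\otilde(\eps^{-2}d^{2/3})$-query tester, matching a lower bound of Chen, Waingarten, and Xie~\cite{CWX17a}. For general $n$, the best bound we know of is $O(\eps^{-1}d\log n)$, due to Baleshzar, Chakrabarty, Pallavoor, Raskhodnikova, and Seshadhri~\cite{BCPRS20}. Their tester handles real-valued functions, for which it is optimal. Can Boolean functions on hypergrids be tested with $o(d)$ queries, and if so, is the exponent still $2/3$? We show that the answer to both questions is yes. The notation $\otilde$ and $\widetilde\Omega$ hides powers of $\log(d/\eps)$, and never a dependence on $n$.

\begin{shade}
\begin{theorem}\label{thm:unate}
For every $n\ge2$, unateness of functions $f:[n]^d\to\{0,1\}$ has a one-sided adaptive tester that makes $\otilde(\eps^{-2}d^{2/3})$ queries. Conversely, there is an absolute constant $\eps_0>0$ such that, for every $n\geq 2$, every tester with $\eps=\eps_0$ makes $\widetilde\Omega(d^{2/3})$ queries, even if it is adaptive and two-sided.
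\end{theorem}
\end{shade}

The upper bound is the new part. The lower bound follows from~\cite{CWX17a} by a short embedding. The upper bound extends to a product probability measure $\mu=\prod_i\mu_i$ on $\RR^d$. Here $\Delta(f,g)=\mu(f\neq g)$, distances are infima over Borel functions $g$, and the tester may draw samples from each $\mu_i$.

\begin{shade}
\begin{theorem}\label{thm:cont}
Under any product measure, unateness of Borel functions $f:\RR^d\to\{0,1\}$ has a one-sided adaptive tester that makes $\otilde(\eps^{-2}d^{2/3})$ queries.
\end{theorem}
\end{shade}

We obtain these theorems from a reduction that treats the hypercube algorithm as a black box. The same reduction carries two results of Black, Kalemaj, and Raskhodnikova~\cite{BKR23} from the hypercube to the hypergrid.

\begin{theorem}\label{thm:real}
Consider functions $f:[n]^d\to\RR$ that take at most $r$ values, and let $r'=\min(r,n)$.
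\begin{enumerate}[label=(\alph*),noitemsep]
\item Monotonicity has a one-sided non-adaptive tester that makes $\eps^{-2}r\sqrt d\cdot\polylog(dr/\eps)$ queries.
\item Given $\alpha\le\dist(f)$, a non-adaptive algorithm with $\poly(d,1/\alpha,\log r')$ queries approximates $\dist(f)$ within a factor $\sqrt d\cdot\polylog(dr'/\alpha)$, with probability at least $2/3$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm Description}\label{sec:alg}

We use one setting for all the theorems. The domain is $\Omega=\prod_{i=1}^d\Omega_i$, where $\Omega_i\subseteq\RR$ is a Borel set carrying a probability measure $\mu_i$. The function $f:\Omega\to[0,1]$ is Borel, has a finite image, and takes at most $r$ values on each axis-parallel line. We assume $d,r\ge2$ and $\eps\le1/2$. Logarithms written $\log$ are in base $2$.

The basic object is the following distribution. Black, Chakrabarty, and Seshadhri~\cite[\S2.2]{BCS23b} introduced it to describe the random walk in their monotonicity tester.

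\begin{definition}[Hypercube Distribution~\cite{BCS23b}]\label{def:H}
Let $n\ge2$ be a power of $2$. Independently for each $i\in[d]$, choose uniformly at random a scale $q_i\in[\log n]$, then a cyclic interval of $2^{q_i}$ elements of $[n]$, and then a pair $a_i<b_i$ in that interval. The distribution of $H=\prod_i\{a_i,b_i\}$ is denoted $\HH_{n,d}$.
\end{definition}

We identify $H$ with $\{0,1\}^d$ by sending $a_i$ to $0$ and $b_i$ to $1$. A restriction $f|_H$ is then a function on $\{0,1\}^d$. Algorithm~1 packs many such restrictions into a single function. Below, $|z|$ is the Hamming weight of $z$.

\begin{mdframed}
\textbf{Algorithm 1: Reduction to the hypercube.} The parameters are $d,r,\eps$.
\begin{enumerate}[noitemsep]
\item Let $k$ be the least power of $2$ with $k\ge(120rd/\eps)^2$, and let $L=\lceil8\log k\cdot\ln(4kd)\rceil$. Let $m$ be the least even integer with $K:=\binom m{m/2}\ge128L(d+3)/\eps$. Put $\Lambda=32L\sqrt{2m}$.
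\item For each $i\in[d]$, draw $k$ independent samples from $\mu_i$ and list them as $t_i(1)\le\dots\le t_i(k)$. Define $f_T:[k]^d\to[0,1]$ by $f_T(a)=f(t_1(a_1),\dots,t_d(a_d))$.
\item For each $z\in\{0,1\}^m$ with $|z|=m/2$, draw an independent $H_z\sim\HH_{k,d}$.
\item Provide query access to the function $F:\{0,1\}^m\times\{0,1\}^d\to[0,1]$ given by
\[
F(z,x)=\begin{cases}0&\text{if }|z|<m/2,\\ f_T|_{H_z}(x)&\text{if }|z|=m/2,\\ 1&\text{if }|z|>m/2.\end{cases}
\]
\end{enumerate}
\end{mdframed}

Steps 1--3 make no queries, and each query to $F$ costs at most one query to $f$. With $\lambda=\log(dr/\eps)$, we have $m=O(\lambda)$ and $\Lambda=O(\lambda^{5/2})$. Our unateness tester sets $r=2$ and runs the tester of~\cite{CW19} on $F$ with proximity parameter $\eps/\Lambda$. Its correctness follows from the next theorem.

\begin{shade}
\begin{theorem}[Main Theorem]\label{thm:main}
The function $F$ built by Algorithm~1 has the following properties.
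\begin{enumerate}[label=(\alph*),noitemsep]
\item If $f$ is $\sigma$-monotone, then $F$ is $(+^m,\sigma)$-monotone.
\item With probability at least $9/10$, for all $\sigma$ with $\dist_\sigma(f)\ge\eps$ and all $\pi\in\{+,-\}^m$,
\[\dist_{(\pi,\sigma)}(F)\ge\dist_\sigma(f)/\Lambda.\]
\item $\EX[\dist(F)]\le\dist(f)$.
\end{enumerate}
\end{theorem}
\end{shade}

\subsection{Analysis Overview}

\paragraph{The idea behind the monotonicity tester.}
The walk of~\cite{BCS23b} can be viewed as a hypercube walk inside a random $H\sim\HH_{n,d}$. Its analysis \emph{translates} violated edges, by shifting both endpoints by a common vector, and controls the resulting congestion with network flows. The translation is repeated until the violations have a usable form. Polylogarithmically many repetitions suffice, because each unsuccessful one nearly doubles an edge count. Our sorting rounds below resemble this repeated translation. We keep the distribution, but aim it at a statement that involves no particular tester.

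\paragraph{Two obstacles for unateness.}
The tester of~\cite{CW19} is adaptive and intricate, so we want to use it unchanged. For that we need hypercube functions that are \emph{far} from the property. The analysis in~\cite{BCS23b} does not provide them, since it only bounds the probability that one random pair is a violation. Moreover, choosing the pairs $a_i<b_i$ uniformly is known to destroy the distance to monotonicity~\cite[\S8]{BCS20}.

The second obstacle is specific to unateness. Let $f$ be the indicator of $n/4<x_1\le3n/4$. This function is $1/4$-far from unate. Yet its restriction to any sub-hypercube depends on at most one bit, and so is unate. A tester has to compare the orientations of different sub-hypercubes.

\paragraph{Translating violations with comparators.}
We show that $\HH_{n,d}$ does preserve the distance in each fixed orientation (Lemma~\ref{lem:sub}). Partition $[n]^d$ into sub-hypercubes by choosing a random perfect matching of $[n]$ in each coordinate. Then go through the coordinates, and swap the two values on every matched pair that is out of order. Call this a \emph{round}. A swap along coordinate $j$ is applied to all parallel lines at once. So it can only move a violated edge of another direction $i$ to a parallel translate, and there is no congestion. A swap along $i$, on a pair at distance $\ell$, removes exactly $\ell$ violated $i$-edges. The multiscale distribution matches this pair with probability $\Omega(1/(\ell\log n))$, and the two factors of $\ell$ cancel. Hence a round removes an $\Omega(1/\log n)$ fraction of \emph{all} violated edges in expectation. After $O(\log n\log(nd))$ rounds, the function is nearly monotone.

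\paragraph{Charging the rounds to the original function.}
Later rounds act on functions that we know little about. However, a round never increases the distance between two functions. So the total change is at most the sum of the changes that each round would make to $f$ itself. Each of these is at most twice the average distance to monotonicity of $f$ on the sub-hypercubes of that round. If $f$ is far from monotone, this average must be large.

\paragraph{Gluing along an antichain.}
For the second obstacle, we sample about $d/\eps$ sub-hypercubes, up to logarithmic factors. This is enough for a union bound over all $2^d$ orientations. We index them by the middle layer of a cube of logarithmic dimension. Distinct indices are incomparable, so the gluing creates no violations. On the other hand, a unate function on the glued cube must use the same orientation for every index.

\paragraph{Road map.}
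\S\ref{sec:prelim} collects preliminaries. \S\ref{sec:rounds} defines rounds and states the key lemmas. \S\ref{sec:anal} derives Theorem~\ref{thm:main} from two lemmas about rounds, which are proved in \S\ref{sec:lemmas}. \S\ref{sec:final} proves Theorems~\ref{thm:unate}--\ref{thm:real}.

\subsection{Related Work}\label{sec:related}

On the hypercube, the first unateness tester made $O(d^{3/2}/\eps)$ queries~\cite{GGLRS00}. This was improved to $\otilde(d/\eps)$~\cite{KS16,BCPRS20}, to $\otilde(\eps^{-2}d^{3/4})$~\cite{CWX17b}, and to $\otilde(\eps^{-2}d^{2/3})$~\cite{CW19}. The last two results rely on the directed isoperimetric theorem of Khot, Minzer, and Safra~\cite{KMS18}. For real-valued functions on $[n]^d$, the complexity for constant $\eps$ is $\Theta(d\log n)$~\cite{BCPRS20}. Thus Theorem~\ref{thm:unate} fails for unrestricted ranges.

Boolean monotonicity testing on hypergrids went from $\otilde(d/\eps)$ queries~\cite{DGLRRS99} to sublinear bounds~\cite{BCS18,BCS20,BCS23a,BKKM23}, and then to $\eps^{-2}d^{1/2+o(1)}$~\cite{BCS23b}. The closest earlier reduction is that of Braverman, Khot, Kindler, and Minzer~\cite{BKKM23}. They also simulate a hypercube function, but their embedding is analyzed for monotonicity and multiplies the dimension by $\poly(n)$. Ours adds a logarithmic term to the dimension, at the price of a polylogarithmic loss in distance.

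For $r$-valued functions on hypergrids, Pallavoor, Raskhodnikova, and Varma~\cite{PRV18} test monotonicity with $\otilde(d/\eps)\cdot\log r$ queries, and thresholding combined with~\cite{BCS23b} gives $\eps^{-2}r^2d^{1/2+o(1)}$. The point of Theorem~\ref{thm:real}(a) is its linear dependence on $r$. For $r\le\sqrt d$, it matches the one-sided non-adaptive lower bound of~\cite{BKR23} up to logarithmic factors, for every $n$ (by Lemma~\ref{lem:embed}). Fattal and Ron~\cite{FR10} approximate the distance to monotonicity on hypergrids within a factor $O(d\log r)$. The factor $\otilde(\sqrt d)$ was known on the hypercube, where it is nearly optimal for non-adaptive algorithms with polynomially many queries~\cite{PRW22,BKR23}.

Several of our ingredients are borrowed. Sorting operators, including the fact that sorting in one direction adds no violations in another, go back to~\cite{GGLRS00,DGLRRS99}. That sorting does not expand distances is also standard. Olesker-Taylor~\cite{Ole25} shows that comparing pairs with probability inversely proportional to their distance sorts an array in $O(\log^2n)$ parallel rounds. The case $d=1$ of Lemma~\ref{lem:decay} is a result of that kind. Domain reduction is due to~\cite{BCS20,HY22}, and the version we prove is a uniform convergence statement of the type studied in~\cite{HMS26}. Selecting functions by the middle layer of a cube is a familiar device in lower bounds, for instance in~\cite{PRW22}.

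\subsection{Discussion}

The factor $\eps^{-2}$ is inherited from~\cite{CW19}, and we do not claim that it is optimal. By Theorem~\ref{thm:main}, an improvement on the hypercube would transfer to all product measures, up to logarithmic factors. We do not know whether the loss $O(\log n\log(nd))$ in Lemma~\ref{lem:sub} can be made independent of $d$.

\section{Technical Preliminaries}\label{sec:prelim}

In statements involving $\HH_{n,d}$, random matchings, or tilings, $n\ge2$ is a power of $2$. For Boolean $f$, it makes no difference whether $\dist_\sigma(f)$ is defined using Boolean or $[0,1]$-valued functions $g$, since $g$ can be rounded at $1/2$.

\subsection{Violated Edges}

An \emph{$i$-edge} of $[n]^d$ is a pair $(x,y)$ of points that differ only in coordinate $i$, with $x_i<y_i$. The difference $y_i-x_i$ may be arbitrary. The edge is \emph{violated} if $f(x)>f(y)$. Let $V_i(f)$ be the number of violated $i$-edges, and let $V(f)=\sum_iV_i(f)$. A function is monotone exactly when $V(f)=0$. The following standard comparison is proved in \S\ref{sec:lemmas}.

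\begin{claim}\label{clm:V}
Every $f:[n]^d\to\{0,1\}$ satisfies $V(f)/(nd)\le n^d\,\dist(f)\le2V(f)$.
\end{claim}

\subsection{The Hypercube Distribution via Tilings}

\begin{definition}[Random Matching, Random Tiling]\label{def:tile}
A \emph{random matching} $M$ of $[n]$ is drawn as follows. Choose $q\in[\log n]$ uniformly. Starting from a uniformly random position, cut the cycle on $[n]$ into consecutive arcs of $2^q$ elements. Within each arc, choose a uniformly random perfect matching.

A \emph{random tiling} is a tuple $\cM=(M_1,\dots,M_d)$ of independent random matchings. Its \emph{tiles} are the sub-hypercubes $e_1\times\dots\times e_d$ with $e_i\in M_i$. They partition $[n]^d$.
\end{definition}

\begin{fact}\label{fact:tile}
\begin{enumerate}[label=(\alph*),noitemsep]
\item A uniformly random tile of a random tiling has distribution $\HH_{n,d}$. In particular, a uniformly random vertex of $H\sim\HH_{n,d}$ is uniform in $[n]^d$.
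\item For all $a<b$ in $[n]$, a random matching $M$ satisfies $\Pr[\{a,b\}\in M]\ge\dfrac1{8(b-a)\log n}$.
\end{enumerate}
\end{fact}

The proof is in \S\ref{app:tile}.

\subsection{Domain Reduction}

We need a form of domain reduction that covers all orientations at once and allows $r$ values. It is proved in \S\ref{app:domain}.

\begin{lemma}\label{lem:domain}
Let $f$ be as in \S\ref{sec:alg}, and let $f_T$ be the function in Step 2 of Algorithm~1. With probability at least $19/20$, every $\sigma$ satisfies $\dist_\sigma(f_T)\ge\dist_\sigma(f)-\eps/2$.
\end{lemma}

\subsection{Results Used as Black Boxes}

\begin{theorem}[\cite{CW19,CWX17a}]\label{thm:cw}
Unateness of functions $\{0,1\}^D\to\{0,1\}$ has a one-sided adaptive tester with $\otilde(\eps^{-2}D^{2/3})$ queries. For some constant $\eps>0$, every adaptive two-sided tester makes $\widetilde\Omega(D^{2/3})$ queries.
\end{theorem}

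The next theorem is needed only for non-Boolean functions.

\begin{theorem}[{\cite[Theorems 1.3, 1.6, 1.8]{BKR23}}]\label{thm:bkr}
\begin{enumerate}[label=(\alph*),noitemsep]
\item Let $f$ be a non-monotone real function on a finite poset $P$. There are Boolean functions $f_1,\dots,f_s$ on $P$ and disjoint sets $U_1,\dots,U_s\subseteq P$ with two properties. First, $\sum_j\dist(f_j)\ge\dist(f)/2$. Second, if $x\prec y$ and $f_j(x)>f_j(y)$, then $f(x)>f(y)$ and $x,y\in U_j$.
\item Monotonicity of functions $\{0,1\}^D\to\RR$ with at most $r$ values has a one-sided non-adaptive tester with $\otilde(\eps^{-2}r\sqrt D)$ queries.
\item Given $F:\{0,1\}^D\to\RR$ and $\alpha\le\dist(F)$, a non-adaptive algorithm with $\poly(D,1/\alpha)$ queries outputs $\hat\eps$ such that $\dist(F)\le\hat\eps\le O(\sqrt{D\log D})\cdot\dist(F)$ with probability at least $2/3$.
\end{enumerate}
\end{theorem}

Part (a) is their Boolean decomposition, applied to the DAG that has an arc for every pair $x\prec y$.

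\section{Comparators, Rounds, and Sub-Hypercubes}\label{sec:rounds}

\begin{definition}[Comparator, Round]\label{def:round}
Let $M$ be a matching of $[n]$, not necessarily perfect. The \emph{comparator} $C_{i,M}$ acts on $f:[n]^d\to\{0,1\}$ as follows. On every $i$-edge $(x,y)$ with $\{x_i,y_i\}\in M$, it puts $\min(f(x),f(y))$ at $x$ and $\max(f(x),f(y))$ at $y$. All other values stay the same. The \emph{round} of a tiling $\cM=(M_1,\dots,M_d)$ is the operator $S_\cM=C_{d,M_d}\circ\dots\circ C_{1,M_1}$.
\end{definition}

Rounds appear only in the analysis. The first lemma says that they move $f$ slowly if $f$ is close to monotone on typical sub-hypercubes. The second says that they always remove violations quickly. Both are proved in \S\ref{sec:lemmas}.

\begin{lemma}[Drift Lemma]\label{lem:drift}
For $f:[n]^d\to\{0,1\}$ and random tilings $\cM_1,\dots,\cM_t$,
\[
\EX\big[\Delta(f,S_{\cM_t}\cdots S_{\cM_1}f)\big]\le2t\cdot\EX_{H\sim\HH_{n,d}}[\dist(f|_H)].
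\]
\end{lemma}

\begin{lemma}[Decay Lemma]\label{lem:decay}
For $f:[n]^d\to\{0,1\}$ and a random tiling $\cM$,
\[
\EX[V(S_\cM f)]\le\Big(1-\frac1{8\log n}\Big)V(f).
\]
\end{lemma}

Together they yield the structural statement behind our reduction.

\begin{lemma}[Sub-Hypercube Lemma]\label{lem:sub}
Let $L=\lceil8\log n\cdot\ln(4nd)\rceil$. For every $f:[n]^d\to[0,1]$ and every orientation $\sigma$,
\[
\EX_{H\sim\HH_{n,d}}[\dist_\sigma(f|_H)]\ge\frac{\dist_\sigma(f)}{8L}.
\]
\end{lemma}

\section{Analysis of the Reduction}\label{sec:anal}

\subsection{Main Analysis: Proof of Lemma~\ref{lem:sub}}

The reflection $a\mapsto n+1-a$ maps cyclic intervals to cyclic intervals. So $\HH_{n,d}$ is invariant under reflecting any set of coordinates, and we may assume that $\sigma$ is all-plus.

\subsubsection{Case 1: $f$ is Boolean}

Let $h=S_{\cM_L}\cdots S_{\cM_1}f$ for independent random tilings. Apply Lemma~\ref{lem:decay} to each round, conditioned on the earlier ones. This gives
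\[
\EX[V(h)]\le e^{-L/(8\log n)}\,V(f)\le\frac{V(f)}{4nd}.
\]
Using both sides of Claim~\ref{clm:V},
\[
\EX[\dist(h)]\le\frac{2\,\EX[V(h)]}{n^d}\le\frac{V(f)}{2nd\cdot n^d}\le\frac{\dist(f)}2.
\]
By the triangle inequality and Lemma~\ref{lem:drift},
\[
\dist(f)\le\EX[\Delta(f,h)]+\EX[\dist(h)]\le2L\cdot\EX_H[\dist(f|_H)]+\frac{\dist(f)}2.
\]
Rearranging, we obtain
\begin{equation}\label{eq:bool}
\EX_H[\dist(f|_H)]\ge\frac{\dist(f)}{4L}.
\end{equation}

\subsubsection{Case 2: $f$ is arbitrary}

We may assume that $f$ is not monotone. Take $f_j$ and $U_j$ from Theorem~\ref{thm:bkr}(a). Fix a sub-hypercube $H$, and let $B\subseteq H$ be the set where $f|_H$ differs from a closest monotone function. Then $B$ meets every pair $x\prec y$ in $H$ with $f(x)>f(y)$. Hence $B_j=B\cap U_j$ meets every pair $x\prec y$ in $H$ with $f_j(x)>f_j(y)$.

It follows that the monotone function $y\mapsto\max\{f_j(x):x\in H\setminus B_j,\ x\preceq y\}$, with $\max\emptyset=0$, agrees with $f_j$ on $H\setminus B_j$. So $\dist(f_j|_H)\le|B_j|/2^d$. The sets $B_j$ are disjoint, and therefore $\sum_j\dist(f_j|_H)\le|B|/2^d=\dist(f|_H)$. Taking expectations and applying \eqref{eq:bool} to each $f_j$,
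\[
\EX_H[\dist(f|_H)]\ge\sum_j\frac{\dist(f_j)}{4L}\ge\frac{\dist(f)}{8L}.
\]
This proves Lemma~\ref{lem:sub}.\qed

\subsection{Gluing the Sub-Hypercubes: Proof of Theorem~\ref{thm:main}}

\emph{Part (a).} Suppose we change a bit of $z$ from $0$ to $1$. Then either the old weight is below $m/2$ or the new weight is above $m/2$. So the old value of $F$ is $0$ or the new value is $1$, and $F$ does not decrease. Now suppose we change $x_i$ from $0$ to $1$. If $|z|\neq m/2$, nothing changes. Otherwise, the point at which $f$ is evaluated moves weakly upward in coordinate $i$ and is fixed in the other coordinates. So $F$ respects $\sigma_i$.

\medskip\noindent\emph{Part (b).} Fix samples in Step 2 for which the event of Lemma~\ref{lem:domain} holds. Fix $\sigma$ with $\dist_\sigma(f)\ge\eps$, so that $\dist_\sigma(f_T)\ge\dist_\sigma(f)/2$. The $K$ random variables $X_z=\dist_\sigma(f_T|_{H_z})$ are independent, identically distributed, and lie in $[0,1]$. By Lemma~\ref{lem:sub} on $[k]^d$, their mean $\beta$ satisfies
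\[
\beta\ge\frac{\dist_\sigma(f)}{16L}\ge\frac\eps{16L}.
\]
By the Chernoff bound and the choice of $K$,
\[
\Pr\Big[\sum_zX_z<K\beta/2\Big]\le e^{-K\beta/8}\le e^{-(d+3)}.
\]
There are at most $2^d$ such orientations, and $2^de^{-(d+3)}<1/20$. So with overall probability at least $9/10$, all of them satisfy $\sum_zX_z\ge K\dist_\sigma(f)/(32L)$.

Assume this, and let $G$ be $(\pi,\sigma)$-monotone. For every $z$, the function $G(z,\cdot)$ is $\sigma$-monotone. For $|z|=m/2$, it therefore differs from $F(z,\cdot)$ on at least an $X_z$ fraction of the points. Since $\binom m{m/2}\ge2^m/\sqrt{2m}$,
\[
\Delta(F,G)\ge2^{-m}\sum_zX_z\ge\frac{\dist_\sigma(f)}{32L\sqrt{2m}}=\frac{\dist_\sigma(f)}\Lambda.
\]

\medskip\noindent\emph{Part (c).} Let $g:\Omega\to[0,1]$ be Borel and monotone. Build $G$ from $g$ with the same random choices that built $F$ from $f$. The argument for (a) shows that $G$ is monotone. If $|z|\ne m/2$, then $F(z,\cdot)=G(z,\cdot)$. If $|z|=m/2$, then a uniform vertex of $H_z$ is uniform in $[k]^d$ by Fact~\ref{fact:tile}(a), so the corresponding point of $\Omega$ has distribution $\mu$. Thus $\EX[\dist(F)]\le\EX[\Delta(F,G)]\le\Delta(f,g)$. Taking the infimum over $g$ finishes the proof.\qed

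\section{Proofs of the Drift and Decay Lemmas}\label{sec:lemmas}

All functions in this section are Boolean.

\subsection{Proof of the Drift Lemma, Lemma~\ref{lem:drift}}

\begin{claim}\label{clm:nonexp}
For every tiling $\cM$ and all $f,g$, we have $\Delta(S_\cM f,S_\cM g)\le\Delta(f,g)$.
\end{claim}
\begin{proof}
It suffices to consider a single comparator on a single compared edge. Suppose $f$ has values $(u,u')$ there and $g$ has values $(v,v')$. After sorting, the two pairs differ in $|(u+u')-(v+v')|$ positions. This is at most $|u-v|+|u'-v'|$.
\end{proof}

Fix a tiling $\cM$. Define $g$ on each tile $H$ to be a monotone Boolean function closest to $f|_H$. Every edge compared by $S_\cM$ lies inside a tile, so $S_\cM g=g$. By Claim~\ref{clm:nonexp},
\[
\Delta(f,S_\cM f)\le\Delta(f,g)+\Delta(S_\cM g,S_\cM f)\le2\Delta(f,g).
\]
Now $\Delta(f,g)$ is the average of $\dist(f|_H)$ over the tiles. So for a random tiling, Fact~\ref{fact:tile}(a) gives
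\begin{equation}\label{eq:one}
\EX[\Delta(f,S_\cM f)]\le2\,\EX_{H\sim\HH_{n,d}}[\dist(f|_H)].
\end{equation}
Let $h_0=f$ and $h_s=S_{\cM_s}h_{s-1}$. Using Claim~\ref{clm:nonexp} again,
\[
\Delta(f,h_s)\le\Delta(f,S_{\cM_s}f)+\Delta(S_{\cM_s}f,S_{\cM_s}h_{s-1})\le\Delta(f,S_{\cM_s}f)+\Delta(f,h_{s-1}).
\]
By induction, $\Delta(f,h_t)\le\sum_{s\le t}\Delta(f,S_{\cM_s}f)$. Applying \eqref{eq:one} to each term proves the lemma.\qed

\subsection{Proof of the Decay Lemma, Lemma~\ref{lem:decay}}

The next two claims hold for every matching $M$. The first concerns violations transverse to the comparator.

\begin{claim}[Translation]\label{clm:translate}
If $j\ne i$, then $V_i(C_{j,M}f)\le V_i(f)$.
\end{claim}
\begin{proof}
An $i$-edge whose $j$th coordinate is unmatched keeps its values. The remaining $i$-edges split into parallel pairs, where one edge is the translate of the other along a pair of $M$. Let the values on such a pair of edges be $(u,v)$ and $(u',v')$, with the lower endpoint of each edge listed first. After the comparator, the values are $(u\wedge u',v\wedge v')$ and $(u\vee u',v\vee v')$.

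If the first new edge is violated, then $u=u'=1$ and one of $v,v'$ is $0$, so some old edge was violated. If the second new edge is violated, then $v=v'=0$ and one of $u,u'$ is $1$, so again some old edge was violated. If both are violated, then $u=u'=1$ and $v=v'=0$, so both old edges were violated.
\end{proof}

For $a<b$, let $V_i^{a,b}(f)$ count the violated $i$-edges $(x,y)$ with $x_i=a$ and $y_i=b$.

\begin{claim}\label{clm:line}
$V_i(C_{i,M}f)=V_i(f)-\sum_{\{a<b\}\in M}(b-a)\,V_i^{a,b}(f)$.
\end{claim}
\begin{proof}
Consider a line in direction $i$, and let $A\subseteq[n]$ be the positions of its ones. The line has $\sum_{a\in A}(n-a)-\binom{|A|}2$ violated edges, since we count all later positions for each one and then discard the pairs of ones. On each violated pair $\{a<b\}\in M$, the comparator replaces $a$ by $b$ in $A$. This lowers the count by exactly $b-a$. Now sum over all lines.
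\end{proof}

For a random matching $M$ and any fixed $h$, Claim~\ref{clm:line} and Fact~\ref{fact:tile}(b) give
\begin{equation}\label{eq:line}
\EX[V_i(C_{i,M}h)]\le V_i(h)-\frac1{8\log n}\sum_{a<b}V_i^{a,b}(h)=\Big(1-\frac1{8\log n}\Big)V_i(h).
\end{equation}
Fix $i$, and let $h$ be the result of applying the first $i-1$ comparators of $S_\cM$ to $f$. Claim~\ref{clm:translate} shows that $V_i(h)\le V_i(f)$ and $V_i(S_\cM f)\le V_i(C_{i,M_i}h)$. Since $M_i$ is independent of $h$, inequality \eqref{eq:line} yields $\EX[V_i(S_\cM f)]\le(1-\frac1{8\log n})V_i(f)$. Summing over $i$ proves Lemma~\ref{lem:decay}.\qed

\begin{proof}[Proof of Claim~\ref{clm:V}]
Every violated edge contains one of the $n^d\dist(f)$ points where $f$ differs from a closest monotone function. Each point lies on fewer than $nd$ edges. This proves the first inequality.

For the second, as long as some $V_i^{a,b}$ is positive, apply the comparator in direction $i$ whose matching is the single pair $\{a,b\}$. This changes $2V_i^{a,b}$ values. By Claims~\ref{clm:translate} and~\ref{clm:line}, it lowers $V$ by at least $V_i^{a,b}$. So we reach a monotone function after changing at most $2V(f)$ values.
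\end{proof}

\section{Proof of Theorems~\ref{thm:unate}, \ref{thm:cont}, and~\ref{thm:real}}\label{sec:final}

\subsection{The Unateness Testers}

Run Algorithm~1 with $r=2$, using the uniform measure on $[n]^d$ or the given measure on $\RR^d$. The resulting $F$ is Boolean. Run the tester of Theorem~\ref{thm:cw} on $F$ twice, with proximity parameter $\eps/\Lambda$, and reject if either run rejects.

If $f$ is unate, then so is $F$ by Theorem~\ref{thm:main}(a), and we always accept. Suppose $f$ is $\eps$-far from unate. Then $\dist_\sigma(f)\ge\eps$ for \emph{every} $\sigma$. By Theorem~\ref{thm:main}(b), $F$ is $(\eps/\Lambda)$-far from unate with probability at least $9/10$. So we reject with probability at least $\frac9{10}\cdot\frac89>\frac23$. The number of queries is
\[
\otilde\big(\eps^{-2}\Lambda^2(d+m)^{2/3}\big)=\otilde(\eps^{-2}d^{2/3}).
\]
This proves Theorem~\ref{thm:cont} and the upper bound in Theorem~\ref{thm:unate}.\qed

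\subsection{The Lower Bound}

\begin{lemma}\label{lem:embed}
Let $n\ge2$ be any integer, $b=\lceil\log_3(2d)\rceil$, and $D=\lfloor d/b\rfloor$. There is a map $\Phi:[n]^d\to\{0,1\}^D$ such that the following holds for every function $h$ on $\{0,1\}^D$. If $h$ is unate, then so is $h\circ\Phi$. If $h$ is $\eps$-far from unate, then $h\circ\Phi$ is $(\eps/2)$-far from unate. The same holds for monotonicity.
\end{lemma}
\begin{proof}
Form $D$ blocks of $b$ coordinates each, and ignore any leftover coordinates. Put $c=(n+1)/2$. The $j$th bit of $\Phi(x)$ is $1$ if block $j$ of $x$ is lexicographically larger than $(c,\dots,c)$, and $0$ otherwise. Each bit is a monotone function of its own block. So composing with $\Phi$ preserves unateness and monotonicity.

Call $x$ \emph{regular} if none of its blocks equals $(c,\dots,c)$. For even $n$, all points are regular. For odd $n$, at least a $1-D3^{-b}\ge1/2$ fraction are. Given a regular $x$, mark in each block the first coordinate that differs from $c$. Applying $a\mapsto n+1-a$ to subsets of the marked coordinates produces a $D$-dimensional sub-hypercube. These sub-hypercubes partition the regular points, and on each of them $h\circ\Phi$ is a copy of $h$. A unate (or monotone) $g$ restricts to a unate (or monotone) function on each of them. If $h$ is $\eps$-far, then $g$ differs from $h\circ\Phi$ on at least an $\eps$ fraction of the regular points.
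\end{proof}

A query to $h\circ\Phi$ costs one query to $h$, and $D=\Omega(d/\log d)$. So the lower bound in Theorem~\ref{thm:unate} follows from Theorem~\ref{thm:cw}, with $\eps_0$ equal to half of the constant there.\qed

\subsection{Real-Valued Functions}

Composing with an increasing bijection $\RR\to(0,1)$, we may assume that $f$ takes values in $[0,1]$.

For Theorem~\ref{thm:real}(a), run Algorithm~1 with parameter $r$. The function $F$ takes at most $r+2$ values. Run the tester of Theorem~\ref{thm:bkr}(b) on $F$ twice, with proximity parameter $\eps/\Lambda$. Correctness follows as for unateness, using only the all-plus orientation. The reduction preserves non-adaptivity.

For Theorem~\ref{thm:real}(b), note that $f$ takes at most $r'$ values on each line. Run Algorithm~1 with parameters $r'$ and $\eps=\min(\alpha,1/2)$. By Theorem~\ref{thm:main}(b), Theorem~\ref{thm:main}(c), and Markov's inequality, with probability at least $17/20$,
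\[
\dist(f)/\Lambda\le\dist(F)\le20\,\dist(f).
\]
Run the algorithm of Theorem~\ref{thm:bkr}(c) on $F$ with parameter $\eps/\Lambda$, and take the median $\hat\eps$ of a constant number of runs so that it succeeds with probability $9/10$. With overall probability more than $2/3$, the output $\Lambda\hat\eps$ lies between $\dist(f)$ and $O\big(\Lambda\sqrt{(d+m)\log(d+m)}\big)\cdot\dist(f)$. The number of queries is $\poly(d+m,\Lambda/\eps)$.\qed

\appendix
\section{Deferred Proofs}

\subsection{Random Tilings: Proof of Fact~\ref{fact:tile}}\label{app:tile}

For (a), condition on $q$. All arcs contain the same number of matching edges. So a uniform edge of $M$ is obtained by choosing a uniform arc and then a uniform edge in it. The arc is a uniform cyclic interval of size $2^q$, and the edge is a uniform pair in that interval. The coordinates are independent, which gives Definition~\ref{def:H}. The second assertion holds because the tiles have equal size and partition $[n]^d$.

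For (b), let $\ell=b-a$. Suppose first that $\ell\le n/2$. Then some $q\in[\log n]$ satisfies $2\ell\le2^q<4\ell$, and it is chosen with probability $1/\log n$. Each of the $\ell$ gaps between $a$ and $b$ is cut with probability $2^{-q}$. So $a$ and $b$ lie in the same arc with probability at least $1/2$. In that case they are matched with probability $1/(2^q-1)\ge1/(4\ell)$. The product of these bounds is $1/(8\ell\log n)$.

If $\ell>n/2$, consider $q=\log n$. There is a single arc, and $a,b$ are matched with probability $1/(n-1)\ge1/(2\ell)$.\qed

\subsection{Domain Reduction: Proof of Lemma~\ref{lem:domain}}\label{app:domain}

We use the Dvoretzky-Kiefer-Wolfowitz inequality~\cite{Mas90}. It states that the largest gap $Z$ between a distribution function and the empirical distribution function of $k$ independent samples satisfies $\Pr[Z>s]\le2e^{-2ks^2}$. Integrating gives $\EX[Z]\le\sqrt{\pi/(2k)}$.

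Let $\hat\mu_j$ be the empirical measure of the $j$th sample, and let $\hat\mu=\prod_j\hat\mu_j$. For $w\in\prod_{i\ne j}\Omega_i$, let $f_w$ be the restriction of $f$ to the line in direction $j$ specified by $w$. Define
\[
e_j(w)=\sum_v\ \sup_I\ \big|\hat\mu_j(I\cap f_w^{-1}(v))-\mu_j(I\cap f_w^{-1}(v))\big|,
\]
where $v$ ranges over the image of $f$ and $I$ over intervals. Intervals with rational endpoints give the same supremum, so $e_j$ is measurable. For fixed $w$, at most $r$ terms are non-zero. To bound the term for $v$, apply the inequality above to the random variable that equals $t\sim\mu_j$ when $f_w(t)=v$, and $+\infty$ otherwise. The term is at most $2Z$. Hence $\EX[e_j(w)]\le2r\sqrt{\pi/(2k)}\le3r/\sqrt k$.

Let $W_j$ be the average of $e_j(w)$ over $w\sim\prod_{i<j}\hat\mu_i\times\prod_{i>j}\mu_i$, and let $W=\sum_jW_j$. This distribution of $w$ does not involve the $j$th sample. So $\EX[W]\le3rd/\sqrt k\le\eps/40$, and $W\le\eps/2$ with probability at least $19/20$. It remains to show that $\dist_\sigma(f)\le\dist_\sigma(f_T)+W$ for every $\sigma$.

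Let $g$ be any Borel unate function on $\Omega$. On a line in direction $j$, each level set of $g_w$ is the intersection of $\Omega_j$ with an interval. So the measures of $\{f_w=g_w\}$ under $\hat\mu_j$ and $\mu_j$ differ by at most $e_j(w)$. Replacing $\mu_j$ by $\hat\mu_j$ for $j=1,\dots,d$ in turn, we get
\begin{equation}\label{eq:uc}
\mu(f\ne g)\le\hat\mu(f\ne g)+W.
\end{equation}

Now let $g'$ be a $\sigma$-monotone function on $[k]^d$ closest to $f_T$. In each coordinate $i$, group together the indices $a\in[k]$ that have the same value $t_i(a)$. Independently choose a uniform representative from each group. For $t\in\Omega_i$, let $\rho_i(t)$ be the representative of the largest sample value that is at most $t$, or of the smallest sample value if there is none. Each $\rho_i$ is a non-decreasing step function. So $g=g'\circ\rho$ is Borel and $\sigma$-monotone, where $\rho=(\rho_1,\dots,\rho_d)$.

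For $x\sim\hat\mu$ and random representatives, $\rho(x)$ is uniform in $[k]^d$ and $f(x)=f_T(\rho(x))$. Thus some choice of representatives has $\hat\mu(f\ne g)\le\Delta(f_T,g')=\dist_\sigma(f_T)$. Combining this with \eqref{eq:uc} completes the proof.\qed

\end{document}
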